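\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\Cc}{C_0^\infty}

\begin{document}

\title{Unitary time evolution of unstable linear scalar fields in static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the time evolution of an unstable quantum field is unitary. The system is a neutral scalar field
with a smooth static potential on a globally hyperbolic static spacetime, so that the field equation reads
$\partial_t^2\phi+\Lambda\phi=0$. Horizons and zero modes are allowed, and no mass gap is assumed. We prove that some
Fock representation carries a unitary time evolution if and only if the negative part $\Lambda_-$ of $\Lambda$ has
finite trace. The vacuum can then be chosen Hadamard, and the infimum over all Fock vacua of the number of quanta
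created in a time $t$ is $\tr\sinh^2(t\Lambda_-^{1/2})$. When the trace is infinite, no quasifree representation
implements even one nontrivial time translation. Nevertheless, for every $\Lambda$ bounded from below we construct an
irreducible representation on a separable Hilbert space with a Hadamard vector and a self-adjoint Hamiltonian. This
covers continuous unstable spectra and, in particular, the field of negative squared mass in Minkowski spacetime.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A linear quantum field can be destabilized by the classical background on which it propagates. A non-minimally coupled
scalar field around a compact star, for instance, may acquire growing modes which amplify its vacuum fluctuations
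\cite{awakening}, and the same tachyonic mechanism triggers the scalarization of black holes \cite{scalarization}. On a
static background these systems obey $\partial_t^2\phi+\Lambda\phi=0$, with $\Lambda$ an elliptic operator, and the
instability is encoded in $\Lambda_-\equiv\max(-\Lambda,0)$. If $\Lambda_-\neq0$ there is no ground state to select a
Hilbert space, and it is not evident that the quantum theory has a Hamiltonian at all.

The problem goes back to Schiff, Snyder, and Weinberg \cite{ssw} and to Schroer and Swieca \cite{schroer}. In curved
spacetimes it was treated by Lima \cite{lima}, who adapted the method of Ashtekar, Magnon, and Kay \cite{amk} by building
a complex structure out of $|\Lambda|$. He assumed that the norm of the Killing field is bounded above and away from
zero, which excludes horizons, that zero is not in the spectrum of $\Lambda$ (a ``mass gap''), and that $\Lambda$ is
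bounded from below. He obtained a unitary evolution on the resulting Fock space subject to a Hilbert-Schmidt condition.
In the presence of the gap this condition amounts to having finitely many unstable modes, each of which is then an
inverted oscillator.

For a \emph{given} Fock representation, unitary implementability is well understood \cite{shale,bd,derezinski}; diagonal
unstable systems are covered by Proposition 4.2 of Ref.~\cite{bd}. The dependence on the representation has been studied
in cosmological models with compact spatial sections, for vacua sharing the spatial symmetries \cite{cortez}. Lill
\cite{lill} implemented Bogoliubov transformations that violate the Hilbert-Schmidt condition, but have countable
spectrum, on the complete infinite tensor product, a non-separable space on which the fields act reducibly. More recently,
the unstable modes of a star were quantized in a rigged Hilbert space \cite{fr}, and quasifree states of Hadamard type
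were built for a continuum of unstable modes in half-Minkowski spacetime \cite{fpd}. To our knowledge, two questions have
remained open. For which unstable fields does \emph{some} Fock representation admit a unitary evolution? And is there a
satisfactory quantization when none does?

Here we answer both, for any smooth static potential on a globally hyperbolic static spacetime of any dimension. With the
terminology fixed in Sec.~\ref{sec:free}, our results are the following.

\begin{itemize}
\item[(A)] \emph{These three statements are equivalent: {\rm(i)} $\tr\Lambda_-<\infty$; {\rm(ii)} in the representation
of some quasifree state, pure or mixed, the translation by some time $t\neq0$ is unitarily implemented; {\rm(iii)} there
is a Fock representation with a Hadamard vacuum and a Hamiltonian.}

\item[(B)] \emph{Let $\mathcal N(t)$ be the mean number of quanta created out of a Fock vacuum in a time $t\ne0$. Then}
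\begin{equation}\label{optimal}
\inf\mathcal N(t)=\tr\sinh^2\big(t\Lambda_-^{1/2}\big),
\end{equation}
\emph{where the infimum runs over all Fock representations.}

\item[(C)] \emph{If $\Lambda$ is bounded from below, then, whatever its spectrum, there is a regular irreducible
representation on a separable Hilbert space with a Hadamard vector and a Hamiltonian.}
\end{itemize}

Result (A) removes the first two hypotheses of Ref.~\cite{lima}, shows that the third is necessary for a Fock
quantization with unitary dynamics, and gives the exact range of validity of that method. Result (C) goes beyond this
range. Irreducibility is the essential requirement in (C), since the direct integral of all the time translates of any
representation implements the evolution trivially, at the price of a superselected clock.

The lower bound in (B) adapts Weyl's exterior-power argument \cite{weyl} to the commutator function. The upper bound rests
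on a trace-class modification of $|\Lambda|$; a precedent for curing an infrared problem by giving up the invariance of
the vacuum is the treatment of the two-dimensional massless field in Ref.~\cite{dm}. For (C) we combine von Neumann's
approximate diagonalization of self-adjoint operators \cite{kato} (see Ref.~\cite{kr} for a related use in the theory of
flows) with the known fact that an infinite product of unitary groups converges on a product of almost stationary vectors
\cite{itp}. What makes the combination possible is a new estimate, Eq.~(\ref{sharp}) below, which provides almost
stationary vectors whose field fluctuations do not grow with the number of modes.

Section~\ref{sec:free} sets up the classical and quantum theories. In Sec.~\ref{sec:obstruction} we derive the
obstruction for quasifree states, and in Secs.~\ref{sec:oneparticle} and \ref{sec:fock} we complete the proof of (A) and
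(B). Result (C) is proved in Secs.~\ref{sec:nonfock} and \ref{sec:hamiltonian}. Examples are worked out in
Sec.~\ref{sec:examples}, and Sec.~\ref{sec:conclusion} contains our closing comments. Two technical steps are left to the
appendices. We set $G=\hbar=c=1$, and $\|\cdot\|_2$ denotes the Hilbert-Schmidt norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free field quantization in static spacetimes}
\label{sec:free}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Classical field}

Let $\mathcal M=\mathbb R\times\Sigma$ carry a smooth static metric $-N^2dt^2+h_{ij}dx^idx^j$ for which the slices of
constant $t$ are Cauchy surfaces. No bound is imposed on the positive function $N$, so $\mathcal M$ may be the exterior
of a black hole. For a real $V\in C^\infty(\Sigma)$, the equation $(-\nabla^a\nabla_a+V)\phi=0$ becomes
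\begin{equation}\label{kg}
\partial_t^2\phi+\Lambda_0\phi=0,\qquad \Lambda_0f\equiv-ND_a(ND^af)+N^2Vf,
\end{equation}
with $D_a$ the Levi-Civita derivative of $h$. The elliptic operator $\Lambda_0$, with domain $\Cc\equiv\Cc(\Sigma)$, is
symmetric in the real Hilbert space $L^2\equiv L^2(\Sigma,N^{-1}d\Sigma)$. Multiplication by $N^{-1/2}$ turns it into the
operator used in Ref.~\cite{lima}. The phase space $\mathcal S\equiv\Cc\oplus\Cc$ consists of the initial data
$\psi=(f,p)=(\phi,\partial_t\phi)|_{t=0}$. By global hyperbolicity, Eq.~(\ref{kg}) defines a group
$\tau_t:\mathcal S\to\mathcal S$, which preserves
\begin{equation*}
\Omega(\psi_1,\psi_2)\equiv\langle f_1,p_2\rangle-\langle f_2,p_1\rangle.
\end{equation*}

Being real, $\Lambda_0$ has self-adjoint extensions in $L^2$. Let $\Lambda$ be any of them, and let $Q_I$ be its spectral
projections. Operators on $L^2$ will act on pairs componentwise. For a bounded interval $I$, applying $Q_I$ to
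Eq.~(\ref{kg}) gives an ordinary differential equation with a bounded coefficient, whence
\begin{equation}\label{generator}
Q_I\tau_t\psi=e^{t\mathbf h}Q_I\psi,\qquad
\mathbf h\equiv\begin{bmatrix}0&1\\-\Lambda&0\end{bmatrix}.
\end{equation}
Letting $I$ exhaust $\mathbb R$, we see that $\tau_t$ is given by the functional calculus. In particular, the solution
with data $(f,0)$ is $\phi_t=\cos(t\Lambda^{1/2})f$, and
\begin{equation}\label{cosine}
\Omega\big(\tau_t(f,0),(0,f')\big)=\langle f',\cos(t\Lambda^{1/2})f\rangle .
\end{equation}

If $\Lambda_0\ge-b$ for some $b>0$, the extension is unique and $\Cc$ is a core for it. We recall the standard argument
(cf.~Ref.~\cite{chernoff}). The Friedrichs extension gives $\|\phi_t\|\le\cosh(b^{1/2}t)\|f\|$. If
$\Lambda_0^\dagger u=-a^2u$ with $a^2>b$, then Eq.~(\ref{kg}) gives $\langle u,\phi_t\rangle=\cosh(at)\langle u,f\rangle$.
These are compatible for all $f\in\Cc$ only if $u=0$. As a consequence, statements (A)--(C) do not depend on the choice of
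$\Lambda$.

\subsection{Quantum field}

A representation is a family of unitary operators $W(\psi)$, $\psi\in\mathcal S$, obeying
\begin{equation*}
W(\psi_1)W(\psi_2)=e^{-\frac i2\Omega(\psi_1,\psi_2)}W(\psi_1+\psi_2).
\end{equation*}
It is regular if $W(s\psi)=e^{isF(\psi)}$ for self-adjoint field operators $F(\psi)$. A unitary operator $U(t)$ implements
$\tau_t$ if
\begin{equation}\label{implement}
U(t)W(\psi)U(t)^\dagger=W(\tau_t\psi).
\end{equation}
We say that the representation has a Hamiltonian if Eq.~(\ref{implement}) holds for all $t$ with $U(t)=e^{-itH}$ and $H$
self-adjoint.

A quasifree state is given by $\langle W(\psi)\rangle=e^{-\mu(\psi,\psi)/2}$, where $\mu$ is any inner product on
$\mathcal S$ such that
\begin{equation}\label{domination}
\Omega(\psi_1,\psi_2)^2\le4\mu(\psi_1,\psi_1)\,\mu(\psi_2,\psi_2).
\end{equation}
We require no continuity or symmetry of $\mu$. The representation of the state is the cyclic one it generates. For pure
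states these are the Fock representations \cite{kw}. They arise from real-linear maps $K$ from $\mathcal S$ to a complex
Hilbert space $\mathcal H$, with dense range and
\begin{equation}\label{structure}
\langle K\psi_1,K\psi_2\rangle=\mu(\psi_1,\psi_2)+\tfrac i2\Omega(\psi_1,\psi_2),
\end{equation}
by setting $F(\psi)=ia^*(K\psi)-ia(K\psi)$ on the symmetric Fock space over $\mathcal H$. By Shale's theorem \cite{shale},
$\tau_t$ is implemented there if and only if it induces a bounded invertible real-linear map on $\mathcal H$ whose
antilinear part $B_t$ is Hilbert-Schmidt. The mean number of quanta in the evolved vacuum is then
$\mathcal N(t)=\|B_t\|_2^2$. Otherwise we put $\mathcal N(t)=\infty$.

The field smeared with $\chi\in\Cc(\mathcal M)$, in the measure $N^{-1}dt\,d\Sigma$, is $F(\psi_\chi)$, where
\begin{equation}\label{smearing}
\psi_\chi\equiv-\int dt\,\tau_{-t}(0,\chi_t),\qquad \chi_t\equiv\chi(t,\cdot).
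\end{equation}
We call a unit vector Hadamard if it lies in the domain of all products of field operators, its two-point function is of
Hadamard form \cite{kw,radzikowski}, and its other truncated $n$-point functions are smooth.

\subsection{High- and low-frequency sectors}
\label{sec:sectors}

Whenever $\Lambda$ is bounded from below, we fix $b\ge1$ with $\Lambda\ge-b$ and write
\begin{equation*}
P\equiv Q_{[-b,1]},\qquad\mathcal L\equiv\Ran P .
\end{equation*}
The subspace $\mathcal L$ contains the instability and all the infrared difficulties. Since
$\|\Lambda^mu\|\le b^m\|u\|$ on $\mathcal L$, local elliptic regularity and Sobolev's lemma give $|u(x)|\le C(x)\|u\|$ for
$u\in\mathcal L$, with $C(x)$ locally bounded. Hence $\sum_ju_j(x)^2\le C(x)^2$ for an orthonormal basis $\{u_j\}$ of
$\mathcal L$. We can therefore fix a smooth function $0<\rho\le1$, decreasing fast enough at infinity, such that
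\begin{equation}\label{rho}
\|P\rho\|_2^2=\sum_j\|\rho u_j\|^2<\infty .
\end{equation}

On $\mathcal L^\perp$ we shall always use the ground state. That is, $W_>$ will be the Weyl operators on the Fock space
$\mathcal F_>$ over the complexification of $\mathcal L^\perp$, with vacuum $\Psi_>$, defined by
\begin{equation*}
K_>\psi\equiv2^{-1/2}\big[\Lambda^{1/4}(1-P)f+i\Lambda^{-1/4}(1-P)p\big].
\end{equation*}
As $K_>\tau_t=e^{-it\Lambda^{1/2}}K_>$, this sector has a Hamiltonian $H_>$, the second quantization of $\Lambda^{1/2}$.

Both representations to be constructed have the form $W(\psi)=W_>(\psi)\otimes W_<(\iota\psi)$. Here $\iota$ is a linear
map from $\mathcal S$ to a real Hilbert space $\mathcal X$, and $W_<(\xi)=e^{iF_<(\xi)}$ are Weyl operators labeled by
$\xi\in\mathcal X$. In Appendix~\ref{app:hadamard} we show that a unit vector $\Psi_>\otimes\Phi$ is Hadamard under the
following conditions:
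\begin{itemize}
\item[(H1)] $\|\iota\psi\|_{\mathcal X}\le C\|\psi/\rho\|_{L^2\oplus L^2}$;
\item[(H2)] $\iota\tau_t=e^{t\mathbf k}\iota$ for a bounded operator $\mathbf k$ on $\mathcal X$;
\item[(H3)] for each $k$, the vector $F_<(\xi_1)\cdots F_<(\xi_k)\Phi$ is defined, and is a bounded multilinear function of
$\xi_1,\dots,\xi_k\in\mathcal X$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unstable free fields in arbitrary static spacetimes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Time translation for quasifree states}
\label{sec:obstruction}

In this subsection $\Lambda$ need not be bounded from below. Define the growth rates
$\kappa_1\ge\kappa_2\ge\dots$ in $[0,\infty]$ by
\begin{equation*}
\kappa_j\equiv\sup\{a>0:\ \dim\Ran Q_{(-\infty,-a^2)}\ge j\},\qquad\sup\emptyset\equiv0 .
\end{equation*}
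If $\Lambda_-$ is compact, the nonzero $\kappa_j^2$ are its nonzero eigenvalues. If it is not, the $\kappa_j$ stay away
from zero. In either case $\tr\Lambda_-=\sum_j\kappa_j^2$ and $\tr\sinh^2(t\Lambda_-^{1/2})=\sum_j\sinh^2(t\kappa_j)$.

Suppose that $\tau_t$ is implemented, for one $t\neq0$, in the representation of a quasifree state $\mu$. Then $\mu$ and
$\mu'\equiv\mu(\tau_t\,\cdot\,,\tau_t\,\cdot\,)$ have equivalent representations. Let $\mathcal A$ be the completion of
$\mathcal S$ with respect to $\mu$. The theorem of Araki and Yamagami \cite{ay} states that two quasifree states have
quasi-equivalent representations if and only if $\mu$ and $\mu'$ define equivalent norms and $S'^{1/2}-S^{1/2}$ is
Hilbert-Schmidt. Here $S$ and $S'$ are the bounded positive operators that represent $\mu+\frac i2\Omega$ and
$\mu'+\frac i2\Omega$ on the complexification of $\mathcal A$. Thus $\tau_t$ extends to a bounded invertible operator $T$
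on $\mathcal A$, and
\begin{equation*}
T^\dagger T-1=S'-S=S'^{1/2}(S'^{1/2}-S^{1/2})+(S'^{1/2}-S^{1/2})S^{1/2}
\end{equation*}
is Hilbert-Schmidt. List the eigenvalues of $T^\dagger T$ that exceed one as $e^{2r_1}\ge e^{2r_2}\ge\dots$, with
multiplicity, and continue with $r_j=0$ if the list is finite. Diagonalizing $T^\dagger T$, we find
\begin{equation}\label{wedge}
\sum_jr_j^2<\infty,\qquad\|{\wedge^k}T\|\le e^{r_1+\dots+r_k},
\end{equation}
where $\wedge^kT$ is the $k$th exterior power of $T$.

The growing modes do not belong to $\mathcal S$ in general, and we know nothing about $\mu$ that would place them in
$\mathcal A$. We shall detect them through $\Omega$ alone. Fix $k$ with $\kappa_k>0$, and numbers $a_1\ge\dots\ge a_k>0$
with $a_j<\kappa_j$. The projections $Q^{(j)}\equiv Q_{(-\infty,-a_j^2)}$ increase with $j$ and have rank at least $j$, so
there are orthonormal vectors $u_j\in\Ran Q^{(j)}$. Choose $f_j\in\Cc$ with $\sum_{j\le k}\|f_j-u_j\|^2\le1/4$, and
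consider the symmetric $k\times k$ matrices
\begin{equation*}
(\mathbf G_n)_{ij}\equiv\langle f_i,\cos(nt\Lambda^{1/2})f_j\rangle,\qquad n\in\mathbb N .
\end{equation*}
If $f=\sum_{i\le j}c_if_i$ with $\sum_ic_i^2=1$, then $\|Q^{(j)}f\|\ge1/2$ and $\|f\|\le3/2$. By the spectral theorem,
\begin{equation}\label{growth}
\langle f,\cos(nt\Lambda^{1/2})f\rangle\ge\cosh(nta_j)\|Q^{(j)}f\|^2-\|f\|^2\ge\tfrac14[\cosh(nta_j)-9].
\end{equation}
By the min-max principle, the right-hand side is a lower bound for the $j$th largest eigenvalue of $\mathbf G_n$. Hence
\begin{equation}\label{detlower}
\liminf_{n\to\infty}|\det\mathbf G_n|^{1/n}\ge e^{|t|(a_1+\dots+a_k)} .
\end{equation}

On the other hand, Eq.~(\ref{domination}) provides vectors $y_i\in\mathcal A$ with
$\Omega(\psi,(0,f_i))=\mu(y_i,\psi)$ for all $\psi\in\mathcal S$. With $x_j\equiv(f_j,0)$, Eq.~(\ref{cosine}) reads
$(\mathbf G_n)_{ij}=\mu(y_i,T^nx_j)$, so
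\begin{equation*}
|\det\mathbf G_n|=\big|\big\langle y_1\wedge\dots\wedge y_k,(\wedge^kT)^n\,x_1\wedge\dots\wedge x_k\big\rangle\big|
\le Ce^{n(r_1+\dots+r_k)},
\end{equation*}
with $C$ independent of $n$. Comparing with Eq.~(\ref{detlower}) and letting $a_j\to\kappa_j$, we obtain
\begin{equation}\label{majorization}
|t|(\kappa_1+\dots+\kappa_k)\le r_1+\dots+r_k .
\end{equation}
Since $r_j\ge0$, this also holds when $\kappa_k=0$. For nonincreasing sequences, the validity of
Eq.~(\ref{majorization}) for all $k$ implies $\sum_j\varphi(|t|\kappa_j)\le\sum_j\varphi(r_j)$ for every nonnegative,
increasing, convex function $\varphi$ on $[0,\infty)$ \cite{weyl}. The choice $\varphi(x)=x^2$ and Eq.~(\ref{wedge}) give
$\tr\Lambda_-<\infty$.

Now let the state be pure, so that $\mathcal A$ is $\mathcal H$ regarded as a real space, and let $J$ be multiplication by
$i$. Conservation of $\Omega$ means $T^\dagger JT=J$. Therefore the eigenvalues of $T^\dagger T$ different from one come in
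pairs $e^{\pm2r_j}$, and
\begin{equation*}
B_t=\tfrac12(T+JTJ)=\tfrac12\big[T-(T^\dagger)^{-1}\big],\qquad
B_t^\dagger B_t=\tfrac14\big[T^\dagger T-2+(T^\dagger T)^{-1}\big].
\end{equation*}
The trace over $\mathcal H$ is half the trace over $\mathcal A$. Taking $\varphi=\sinh^2$, we arrive at
\begin{equation}\label{lower}
\mathcal N(t)=\sum_j\sinh^2r_j\ge\tr\sinh^2\big(t\Lambda_-^{1/2}\big).
\end{equation}

In conclusion, (ii) implies (i) in (A), and the right-hand side of Eq.~(\ref{optimal}) is a lower bound for
$\mathcal N(t)$ in every Fock representation. In particular, both sides of Eq.~(\ref{optimal}) are infinite when
$\tr\Lambda_-=\infty$.

\subsection{Definition of the ``one-particle Hilbert space'' without a mass gap}
\label{sec:oneparticle}

Assume now that $\tr\Lambda_-<\infty$. Then $\Lambda$ is bounded from below and the notation of Sec.~\ref{sec:sectors}
applies. The frequency operator $|\Lambda|^{1/2}$ of Ref.~\cite{lima} cannot be used without a gap, because
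$|\Lambda|^{-1/4}$ may fail to be defined on $\Cc$. We replace it as follows. For $0<\delta\le1$ put
$Q\equiv Q_{[-\delta,1]}$ and
\begin{equation}\label{omega}
R\equiv2\Lambda_-+\delta\,Q\rho^2Q,\qquad
\omega\equiv(\Lambda+R)^{1/2}=\big(|\Lambda|+\delta\,Q\rho^2Q\big)^{1/2}.
\end{equation}
The operator $R$ is positive and, by Eq.~(\ref{rho}), of trace class. Both $R$ and $\omega$ commute with $P$ and $Q$.
Moreover, $\omega$ is bounded on $\mathcal L$ and equals $|\Lambda|^{1/2}$ on $\Ran(1-Q)$. Since $|\Lambda|\ge\delta$ on
$\Ran(P-Q)$, we have for $u\in\Dom\omega$
\begin{equation*}
\|\rho Pu\|\le\|\rho Qu\|+\|(P-Q)u\|\le2\delta^{-1/2}\|\omega u\|,\qquad
\|R^{1/2}u\|\le\sqrt2\,\|\omega u\| .
\end{equation*}
Thus $\omega$ is injective, and $\rho P\omega^{-1}$ and $R^{1/2}\omega^{-1}$ extend to bounded operators. Their adjoints
$X$ and $Y$ have ranges in $\mathcal L$ and satisfy
\begin{equation}\label{factor}
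P\rho=\omega X,\qquad R^{1/2}=\omega Y,\qquad\|Y\|\le\sqrt2 .
\end{equation}
For $p\in\Cc$ it follows that $\omega^{-1/2}Pp=\omega^{1/2}X(p/\rho)$ is well defined. We may then take for $\mathcal H$
the complexification of $L^2$ and set
\begin{equation}\label{K}
K\psi\equiv2^{-1/2}\big(\omega^{1/2}f+i\omega^{-1/2}p\big),
\end{equation}
which satisfies Eq.~(\ref{structure}) with $\mu$ defined as the real part of its left-hand side.

The discrepancy between $\omega^2$ and $\Lambda$ is measured by the bounded positive operator
$Z\equiv(\omega^{1/2}Y)(\omega^{1/2}Y)^\dagger$, which commutes with $Q$ and vanishes on $\mathcal L^\perp$. Indeed,
$\omega^{1/2}Z\omega^{1/2}=R$, so
\begin{equation}\label{Zidentity}
\omega^{-1/2}\Lambda u=(\omega-Z)\omega^{1/2}u,\qquad u\in\Dom\Lambda .
\end{equation}
Since $\|AA^\dagger\|_2=\|A^\dagger A\|_2$ for any bounded $A$, and $Y$ commutes with $Q$, Eq.~(\ref{factor}) gives
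\begin{equation}\label{Zbound}
\|QZ\|_2^2=\|QY^\dagger\omega Y\|_2^2=\|Y^\dagger R^{1/2}Q\|_2^2\le2\tr(QR).
\end{equation}

It remains to check that $\Ran K$ is dense. The space $\Cc$ is a core for $\omega^2=\Lambda+R$, hence for $\omega^{1/2}$,
so $\omega^{1/2}\Cc$ is dense in $L^2$. Let $\mathcal R$ be the closure of $\omega^{-1/2}\Cc$. The right-hand side of
Eq.~(\ref{Zidentity}) is continuous in the graph norm of $\Lambda$, and $\Lambda$ maps its core $\Cc$ into itself.
Therefore $\mathcal R\supset\omega^{-1/2}\Ran\Lambda$. Because $\Ran(1-Q)\subset\Ran\Lambda$, we deduce that
$\omega^{-1/2}Qf\in\mathcal R$ for all $f\in\Cc$. As $\rho\,\Cc=\Cc$ and $\omega^{-1/2}Q\rho=Q\omega^{1/2}X$ is bounded,
$\mathcal R\supset\omega^{-1/2}\Ran(Q\rho)$ as well. Finally, Eq.~(\ref{omega}) and $\Ran|\Lambda|=\Ran\Lambda$ give
$\Ran\omega^2\subset\Ran\Lambda+\Ran(Q\rho)$. So $\mathcal R$ contains the dense set $\omega^{3/2}\Dom\omega^2$, and
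$\mathcal R=L^2$. Hence Eq.~(\ref{K}) defines a Fock representation.

\subsection{Time translation in the Fock representation}
\label{sec:fock}

The map $K$ is continuous in the test-function topology. Thus $z(t)\equiv K\tau_t\psi$ is differentiable, and
Eqs.~(\ref{kg}) and (\ref{Zidentity}) lead to
\begin{equation}\label{zdot}
\dot z=-i\big(\omega-\tfrac12Z\big)z+\tfrac i2Z\bar z .
\end{equation}
The right-hand side is a bounded perturbation of a skew-adjoint operator. It generates a strongly continuous group on
$\mathcal H$, which extends $\tau_t$ and is therefore symplectic.

We compute the antilinear part $B_t$ on three invariant subspaces. On $\Ran(1-P)$ we have $Z=0$, so $B_t=0$. On the
finite-dimensional space $\Ran(P-Q)$ we have $Z=2\omega=2\Lambda_-^{1/2}$, so
$B_tz=i\sinh(t\Lambda_-^{1/2})\bar z$; these are the inverted oscillators of Ref.~\cite{lima}. On $\Ran Q$ we expand the
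solution of Eq.~(\ref{zdot}) in a Dyson series in the last term. The contribution of order $m\ge1$ has Hilbert-Schmidt
norm at most $(\beta_\delta|t|)^m/m!$, with $\beta_\delta\equiv\|QZ\|_2/2$, and $B_t$ is the sum of the odd orders.
Altogether,
\begin{equation}\label{upper}
\|B_t\|_2^2\le\sum_{\kappa_j^2>\delta}\sinh^2(t\kappa_j)+\sinh^2(t\beta_\delta),\qquad
\beta_\delta^2\le\sum_{\kappa_j^2\le\delta}\kappa_j^2+\frac\delta2\|P\rho\|_2^2,
\end{equation}
where the second inequality is Eq.~(\ref{Zbound}).

A strongly continuous symplectic group for which $\|B_t\|_2$ is finite for all $t$ and tends to zero as $t\to0$ is
implemented by a strongly continuous unitary group (see Sec.~3.2 of Ref.~\cite{bd}). So our representation has a
Hamiltonian. Its vacuum is Hadamard. In fact, $(1-P)K=K_>$, and we can apply the criterion of Sec.~\ref{sec:sectors} with
$\iota=PK$ and $\mathcal X=P\mathcal H$. Condition (H1) follows from Eq.~(\ref{factor}), condition (H2) from
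Eq.~(\ref{zdot}), and (H3) holds for any Fock vacuum.

We have shown that (i) implies (iii). Since (iii) obviously implies (ii), the proof of (A) is complete. Moreover,
$\beta_\delta\to0$ as $\delta\to0$, so Eqs.~(\ref{lower}) and (\ref{upper}) establish (B).

\subsection{Definition of a non-Fock space of states}
\label{sec:nonfock}

From now on we assume only that $\Lambda\ge-b$. Our building block concerns finitely many degrees of freedom. Let
$\Lambda'$ be a symmetric operator on a finite-dimensional real Hilbert space $\mathcal E$. In the Schr\"odinger
representation on $L^2(\mathcal E;\mathbb C)$, with position $\hat q$ and momentum $\hat\pi$, put
\begin{equation*}
F(f,p)\equiv\langle f,\hat\pi\rangle-\langle p,\hat q\rangle,\qquad
H[\Lambda']\equiv\tfrac12\langle\hat\pi,\hat\pi\rangle+\tfrac12\langle\hat q,\Lambda'\hat q\rangle .
\end{equation*}
The group $e^{-itH[\Lambda']}$ acts smoothly on the Schwartz space and implements the classical evolution defined by
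$\Lambda'$ \cite{folland}. In Appendix~\ref{app:sharp} we prove the following. \emph{For each $\eta>0$ there are constants
$c_k(\eta)$, depending only on $k$, $\eta$, and $b$, such that whenever $\|\Lambda'\|\le b$ one can find a normalized
Schwartz function $\Phi'$ and a real number $\gamma$ with}
\begin{equation}\label{sharp}
\|(H[\Lambda']-\gamma)\Phi'\|\le\eta,\qquad
\|F(\xi)^k\Phi'\|^{1/k}\le c_k(\eta)\|\xi\|
\end{equation}
\emph{for all $k\ge1$ and $\xi\in\mathcal E\oplus\mathcal E$.}

Because the constants do not depend on $\dim\mathcal E$, we can fix the following parameters before dividing $\mathcal L$
into blocks. Choose $1\le w_1\le w_2\le\dots$ and $\epsilon_n$ such that
\begin{equation}\label{weights}
w_n\ge2^n\max_{k\le n}c_k(2^{-n}),\qquad\epsilon_n\equiv2^{-n}w_{n+1}^{-2}.
\end{equation}
Let $\{v_j\}$ be a sequence dense in $\mathcal L^\perp\cap\Dom\Lambda$ for the graph norm. Starting from $P_0=0$, we
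construct orthogonal projections $P_n\le P$ of finite rank with four properties:
\begin{itemize}
\item[(P1)] $\Ran P_{n-1}+\Lambda\Ran P_{n-1}\subset\Ran P_n$;
\item[(P2)] $\|(P-P_n)\rho\|\le\epsilon_n$;
\item[(P3)] for each $u\in\mathcal U_n\equiv\Ran P_{n-1}+\mathrm{span}\{v_1,\dots,v_n\}$ there is an $f\in\Cc$ with
$Pf\in\Ran P_n$ and $\|f-u\|+\|\Lambda(f-u)\|\le\epsilon_n\|u\|$;
\item[(P4)] $\|(1-P_n)\Lambda P_n\|_2\le\epsilon_n$.
\end{itemize}
Suppose $P_{n-1}$ is given. The operator $P\rho$ is compact, $\Cc$ is a core for $\Lambda$, and $\mathcal U_n$ has finite
dimension. Hence (P1)--(P3) hold as soon as $\Ran P_n$ contains a suitable finite-dimensional subspace
$\mathcal V\subset\mathcal L$. To obtain (P4) we use von Neumann's device \cite{kato}. Divide $[-b,1]$ into $m$ disjoint
intervals $I_i$ of equal length, and let $P_n$ project onto $\bigoplus_iQ_{I_i}\mathcal V\supset\mathcal V$. This
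projection commutes with the step function of $\Lambda$ that takes on each $I_i$ its midpoint value. So
$(1-P_n)\Lambda P_n$ has norm at most $b/m$ and rank at most $m\dim\mathcal V$. Its Hilbert-Schmidt norm is then at most
$b(\dim\mathcal V/m)^{1/2}$, which is below $\epsilon_n$ for large $m$.

The range of $P\rho$ is dense in $\mathcal L$, so (P2) implies that $P_n\to P$ strongly. With $E_n\equiv P_n-P_{n-1}$,
define the Hilbert spaces
\begin{equation*}
\mathcal L_w\equiv\Big\{u\in\mathcal L:\ \|u\|_w^2\equiv\sum_nw_n^2\|E_nu\|^2<\infty\Big\},\qquad
\mathcal X\equiv\mathcal L_w\oplus\mathcal L_w .
\end{equation*}
We write $\|\cdot\|_w$ also for the norm of $\mathcal X$. We need three facts about these spaces.

First, $\|E_n\rho\|\le\epsilon_{n-1}$ for $n\ge2$, by (P2). For $f\in\Cc$ this gives
\begin{equation}\label{testfunctions}
\|Pf\|_w\le\sum_nw_n\|E_n\rho\|\,\|f/\rho\|\le(w_1+1)\|f/\rho\| .
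\end{equation}

Second, $E_m\Lambda E_n=0$ for $|m-n|>1$, by (P1). The diagonal blocks have norm at most $b$. By (P4), the blocks
$E_{n+1}\Lambda E_n$ and $E_n\Lambda E_{n+1}$ have norm at most $\epsilon_nw_{n+1}\le1$ on $\mathcal L_w$. Thus $\Lambda$ is
bounded on $\mathcal L_w$, and $\mathbf h$ is bounded on $\mathcal X$. The $P_n$ are orthogonal projections in
$\mathcal X$ too, and converge strongly to the identity there. With $\mathbf h_n\equiv P_n\mathbf hP_n$, the exponential
series then yields
\begin{equation}\label{classicallimit}
\lim_{n\to\infty}\|e^{t\mathbf h_n}\xi-e^{t\mathbf h}\xi\|_w=0,\qquad\xi\in\mathcal X .
\end{equation}

Third, $\Cc$ is dense in $\mathcal D\equiv(\mathcal L^\perp\cap\Dom\Lambda)\oplus\mathcal L_w$, normed by
$\|\Lambda(1-P)u\|+\|Pu\|_w$. Indeed, the increasing union of the $\mathcal U_n$ is dense in $\mathcal D$. If
$u\in\mathcal U_m$ and $n\ge m$, the function $f$ provided by (P3) has $P(f-u)\in\Ran P_n$. Its distance to $u$ in
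$\mathcal D$ is therefore at most $w_n\epsilon_n\|u\|$, which tends to zero as $n\to\infty$.

We can now define the representation. Apply Eq.~(\ref{sharp}) to $\mathcal E=\Ran E_n$, $\Lambda'=E_n\Lambda E_n$, and
$\eta=2^{-n}$, and call the results $\Phi_n$ and $\gamma_n$. (If $E_n=0$, the factor is $\mathbb C$ and $\gamma_n=0$.) Let
\begin{equation*}
\mathcal F_<\equiv\bigotimes_nL^2(\Ran E_n;\mathbb C),\qquad\Phi\equiv\bigotimes_n\Phi_n,
\end{equation*}
be the incomplete infinite tensor product \cite{vn} with reference vector $\Phi$. This space is separable. Let
$\mathcal X_0$ be the set of $\xi\in\mathcal X$ such that $P_n\xi=\xi$ for some $n$. For such $\xi$ the Schr\"odinger
representation defines $W_<(\xi)=e^{iF_<(\xi)}$, acting on finitely many factors. These operators generate all bounded
operators on each finite product of factors, so they act irreducibly on $\mathcal F_<$ \cite{vn}.

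The operators $F_<(E_n\xi)$ commute. Minkowski's inequality for their joint distribution in $\Phi$ gives
\begin{equation}\label{moments}
\|F_<(\xi)^k\Phi\|^{1/k}\le\sum_nc_k(2^{-n})\|E_n\xi\|\le m_k\|\xi\|_w,\qquad
m_k\equiv\sum_n\frac{c_k(2^{-n})}{w_n},
\end{equation}
where $m_k<\infty$ and $m_1\le1$, by Eq.~(\ref{weights}). In particular $\|[W_<(\xi)-1]\Phi\|\le\|\xi\|_w$. Together with
the Weyl relations and $|\Omega(\xi,\zeta)|\le\|\xi\|_w\|\zeta\|_w$, this implies
\begin{equation*}
\|[W_<(\xi)-W_<(\xi')]W_<(\zeta)\Phi\|\le(1+\|\xi\|_w+\|\zeta\|_w)\,\|\xi-\xi'\|_w
\end{equation*}
for $\xi,\xi',\zeta\in\mathcal X_0$. The vectors $W_<(\zeta)\Phi$ span a dense subspace. Hence $W_<$ extends to a strongly
continuous family of Weyl operators on all of $\mathcal X$. In view of Eq.~(\ref{testfunctions}), the formula
\begin{equation}\label{representation}
W(\psi)\equiv W_>(\psi)\otimes W_<(P\psi)
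\end{equation}
defines a regular representation on $\mathcal F_>\otimes\mathcal F_<$.

This representation is irreducible. The right-hand side of Eq.~(\ref{representation}) is defined and strongly continuous
for $\psi\in\mathcal D\oplus\mathcal D$, in which $\mathcal S$ is dense. So the von Neumann algebra generated by
$W(\mathcal S)$ contains all the operators $1\otimes W_<(\xi)$. It also contains $W_>(\psi)\otimes1$ for a set of vectors
$K_>\psi$ dense in the one-particle space of $\mathcal F_>$. Each of these two families is irreducible on its own factor.

Finally, $\Psi_>\otimes\Phi$ is Hadamard. With $\iota=P$, condition (H1) is Eq.~(\ref{testfunctions}), and (H2) is
Eq.~(\ref{generator}) with $\mathbf k=\mathbf h$. As for (H3), Eq.~(\ref{moments}) and polarization bound the symmetrized
products of fields on $\mathcal X_0$. The commutation relations and induction on $k$ then bound all products, so the
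multilinear maps extend continuously to $\mathcal X$. The extensions are still products of field operators. For if
$\xi_j\to\xi$, $\Theta_j\to\Theta$, and $F_<(\xi_j)\Theta_j\to\Theta'$, we may pass to the limit in
$[W_<(s\xi_j)-1]\Theta_j=i\int_0^sds'\,W_<(s'\xi_j)F_<(\xi_j)\Theta_j$, which shows that $F_<(\xi)\Theta=\Theta'$.

\subsection{Construction of the Hamiltonian}
\label{sec:hamiltonian}

Consider the truncated Hamiltonians
\begin{equation}\label{truncated}
H_n\equiv H[P_n\Lambda P_n]-(\gamma_1+\dots+\gamma_n),\qquad U_n(t)\equiv e^{-itH_n},
\end{equation}
acting on the first $n$ factors of $\mathcal F_<$. They satisfy
\begin{equation}\label{finitedynamics}
U_n(t)W_<(\xi)=W_<(e^{t\mathbf h_n}\xi)U_n(t)
\end{equation}
for $\xi\in\mathcal X_0$ and, by continuity, for $\xi\in\mathcal X$. Two consecutive ones differ by
\begin{equation}\label{difference}
H_{n+1}-H_n=\big(H[E_{n+1}\Lambda E_{n+1}]-\gamma_{n+1}\big)+\langle\hat q,A_n\hat q\rangle,\qquad
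A_n\equiv E_{n+1}\Lambda P_n,
\end{equation}
and $\|A_n\|_2\le\epsilon_n$, by (P4).

Let us apply Eq.~(\ref{difference}) to $U_n(s)\Phi$. This vector is the product of a Schwartz function on $\Ran P_n$ with
$\Phi_{n+1}\otimes\Phi_{n+2}\otimes\cdots$. The first term therefore produces a vector of norm at most $2^{-n-1}$. For the
second term, let $C$ and $C'$ be the matrices of second moments of $P_n\hat q$ and of $E_{n+1}\hat q$ in $U_n(s)\Phi$. On
$\mathcal L\oplus\mathcal L$ we have $\|\mathbf h_n\|\le b$. So, for $u\in\Ran P_n$, Eqs.~(\ref{moments}) and
(\ref{finitedynamics}) give
\begin{equation*}
\langle u,Cu\rangle^{1/2}=\big\|F_<\big(e^{-s\mathbf h_n}(0,u)\big)\Phi\big\|\le w_ne^{b|s|}\|u\| .
\end{equation*}
In the same way $\|C'\|\le w_{n+1}^2$. The two groups of variables are independent in $U_n(s)\Phi$, and hence
\begin{equation*}
\|\langle\hat q,A_n\hat q\rangle U_n(s)\Phi\|^2=\tr(A_n^\dagger C'A_nC)\le\epsilon_n^2w_{n+1}^4e^{2b|s|}
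=4^{-n}e^{2b|s|}.
\end{equation*}
Duhamel's formula, which is legitimate on Schwartz functions, now yields
\begin{equation*}
\|[U_{n+1}(t)-U_n(t)]\Phi\|\le\Big|\int_0^tds\,\|(H_{n+1}-H_n)U_n(s)\Phi\|\Big|\le2^{1-n}|t|e^{b|t|}.
\end{equation*}
Thus $U_n(t)\Phi$ converges, uniformly for bounded $t$, to a continuous function $\Phi(t)$. By
Eqs.~(\ref{classicallimit}) and (\ref{finitedynamics}) and the strong continuity of $W_<$,
\begin{equation*}
\lim_{n\to\infty}U_n(t)W_<(\xi)\Phi=W_<(e^{t\mathbf h}\xi)\Phi(t),
\end{equation*}
which is again continuous in $t$. Since the vectors $W_<(\xi)\Phi$ span a dense subspace, $U_n(t)$ converges strongly, for
every real $t$, to an isometry $U_<(t)$ that is strongly continuous in $t$. The group law passes to the limit, so $U_<(t)$
is unitary, and Stone's theorem gives $U_<(t)=e^{-itH_<}$. Equation~(\ref{finitedynamics}) passes to the limit as well, and
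together with Eq.~(\ref{generator}) it shows that $U_<(t)W_<(P\psi)U_<(t)^\dagger=W_<(P\tau_t\psi)$.

In conclusion, the group $e^{-itH_>}\otimes e^{-itH_<}$ implements $\tau_t$ in the irreducible representation
(\ref{representation}). This proves (C). The operator $H_<$ is the strong resolvent limit of the canonical Hamiltonians
(\ref{truncated}) of finitely many coupled oscillators, ordinary or inverted, and the only renormalization involved is the
subtraction of a constant.

\subsection{Examples}
\label{sec:examples}

Suppose first that $V\ge0$ outside a compact subset of $\Sigma$, the geometry being arbitrary. Then $\Lambda\ge-N^2V_-$ is
bounded from below, and $N^2V_-\le C\rho^2$ for some $C$. Taking the trace over the negative spectral subspace, we find
$\tr\Lambda_-\le C\|P\rho\|_2^2<\infty$. Hence a Fock representation with a Hadamard vacuum and a Hamiltonian always exists
in this case. This covers the massless field with any curvature coupling around a smooth compact star \cite{awakening},
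for which there is no mass gap.

Next, take the Schwarzschild exterior of mass $M$ with $V\ge-C/r^2$, which includes the Gauss-Bonnet couplings of
Ref.~\cite{scalarization}. By the min-max principle it suffices to consider $V=-C/r^2$. In the tortoise coordinate $x$, the
operator $\Lambda$ is then a direct sum of $-\partial_x^2+N^2[\ell(\ell+1)-C+2M/r]/r^2$, with multiplicity $2\ell+1$. Only
finitely many $\ell$ contribute to $\Lambda_-$. The Lieb-Thirring inequality \cite{lt} on $\mathbb R^d$,
\begin{equation}\label{lt}
\tr(-\nabla^2+v)_-\le L_d\int v_-^{1+d/2},
\end{equation}
used with $d=1$, bounds each contribution by a multiple of $\int_{2M}^\infty Nr^{-3}dr<\infty$. So the same conclusion
holds in the presence of the horizon.

Consider now four-dimensional Minkowski spacetime, with $-Cr^{-\alpha}\le V\le-cr^{-\alpha}$ at large $r$, where $C,c>0$
and $\alpha\ge0$. If $\alpha>6/5$, Eq.~(\ref{lt}) gives $\tr\Lambda_-<\infty$. Let $\alpha\le6/5$. For large $a$, the shell
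$a<r<2a$ contains at least a constant times $a^{3-3\alpha/2}$ disjoint cubes whose side is a large fixed multiple of
$a^{\alpha/2}$. Each cube supports a normalized test function with $\langle f,\Lambda f\rangle\le-c'a^{-\alpha}$, where
$c'>0$. Since $\tr\Lambda_-\ge-\sum_i\langle f_i,\Lambda f_i\rangle$ for orthonormal $f_i$, the shell contributes at least a
constant times $a^{3-5\alpha/2}$, and the sum over $a=2^j$ diverges. Thus a Fock quantization with unitary dynamics exists
precisely when $\alpha>6/5$. For $0\le\alpha\le6/5$, which includes Coulomb tails and a constant negative squared mass,
every quasifree representation fails, but (C) still provides a Hamiltonian.

Lastly, under the hypotheses of Ref.~\cite{lima}, $\tr\Lambda_-$ is finite exactly when there are finitely many unstable
modes. The Bogoliubov coefficients found there give $\mathcal N(t)=\tr\sinh^2(t\Lambda_-^{1/2})$, so (B) shows that Lima's
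vacuum is optimal. His hypotheses are also met by a periodic potential for which zero lies in a gap above the first band.
In that case no change of complex structure can restore unitarity, whereas (C) applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and final remarks}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Horizons, zero modes, and the absence of a mass gap are no obstacle to a Fock quantization with unitary dynamics on a
static spacetime. The only obstacle is the divergence of the sum of the squared growth rates. When this sum diverges but
the rates are bounded, a Hamiltonian still exists in an irreducible representation, provided that one gives up Gaussian
states. The Hadamard property survives, so the renormalized energy-momentum tensor can be defined there in the usual way.

One cannot ask in addition for a stationary vector. If $\Lambda_-\ne0$, Eqs.~(\ref{cosine}) and (\ref{growth}) provide
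$\psi,\psi'\in\mathcal S$ for which $\Omega(\tau_t\psi,\psi')$ is continuous and unbounded in $t$. Suppose that a unit
vector $\Psi$ in a regular representation defined an invariant state. After rescaling $\psi$ and $\psi'$, both $W(\psi')$
and $W(\tau_t\psi)$ would move $\Psi$ by less than $1/2$, for all $t$. Their products, in either order, would then move
$\Psi$ by less than $1$. This is impossible at the times when $\Omega(\tau_t\psi,\psi')$ is an odd multiple of $\pi$, because
then the two operators anticommute.

We should also state the limits of our results. The Hadamard condition is established inside the static region, and nothing
is claimed about extensions across a horizon. The representations depend on auxiliary choices, and we assert neither
uniqueness nor covariance under spatial isometries. If $\Lambda$ is unbounded from below, (A) excludes every quasifree
representation, but we do not know whether (C) remains true. Stationary backgrounds that are not static are also left for
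future work.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{}
\label{app:hadamard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we show that conditions (H1)--(H3) make $\Psi_>\otimes\Phi$ a Hadamard vector. By Eq.~(\ref{smearing}) and (H2),
\begin{equation*}
v(\chi)\equiv\iota\psi_\chi=-\int dt\,e^{-t\mathbf k}\iota(0,\chi_t).
\end{equation*}
By (H1), this $\mathcal X$-valued distribution is bounded by a multiple of the $L^2$ norm of $\chi$, for $\chi$ supported in
a fixed compact set. It solves the field equation, and integration by parts gives $v(\partial_t^2\chi)=\mathbf k^2v(\chi)$.
Therefore
\begin{equation*}
v\big((-\partial_t^2+\Lambda_0)^m\chi\big)=(-2\mathbf k^2)^mv(\chi)
\end{equation*}
obeys a bound of the same kind for every $m$. The operator $-\partial_t^2+\Lambda_0$ is elliptic on $\mathcal M$. So, for
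each $y\in\mathcal X$, the distribution $\langle y,v\rangle$ is a smooth function, whose derivatives are locally bounded by
multiples of $\|y\|$. It follows that $v$ is a smooth $\mathcal X$-valued function. By (H3), all the $n$-point functions of
the second factor are then smooth.

In a product vector the truncated functions of the two factors add. As $\Psi_>$ is quasifree, the truncated $n$-point
functions with $n\ne2$ are smooth. For $n=2$ we use the microlocal criterion \cite{radzikowski,svw}: the two-point function
of $\Psi$ is of Hadamard form if the wave front set of the vector-valued distribution $\chi\mapsto F(\psi_\chi)\Psi$ lies in
the positive-frequency half of the null cone. Up to a smooth term, and omitting the factor $\Phi$, this distribution is
\begin{equation*}
u(\chi)=\int dt\,(4\Lambda)^{-1/4}e^{it\Lambda^{1/2}}(1-P)\chi_t ,
\end{equation*}
and we can argue as for a ground state \cite{svw}. Since $u$ solves the field equation, its wave front set consists of null
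covectors, and these have a nonzero time component. For $\chi=\chi_1(t)\chi_2(x)e^{i(\nu t+k\cdot x)}$, in local
coordinates, the spectral theorem gives
\begin{equation*}
\|u(\chi)\|\le\|\chi_2\|\sup_{s\ge1}\Big|\int dt\,\chi_1(t)e^{i(\nu+s)t}\Big| .
\end{equation*}
This decreases faster than any power as $\nu\to+\infty$, uniformly in $k$. One half of the null cone is thereby excluded,
and only the positive-frequency half remains.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{}
\label{app:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Eq.~(\ref{sharp}). In an orthonormal eigenbasis of $\Lambda'$, the Hamiltonian $H\equiv H[\Lambda']$ is the sum
of the commuting operators $\frac12(\hat\pi_j^2+\lambda_j\hat q_j^2)$, with $|\lambda_j|\le b$. Let $\Gamma$ be the product
of the Gaussians $\pi^{-1/4}e^{-q_j^2/2}$. We shall filter $\Gamma$ in energy, using
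\begin{equation*}
g(s)\equiv[\max(1-|s|,0)]^2,\qquad\hat g(x)\equiv\int ds\,g(s)e^{-isx}=\frac{4(x-\sin x)}{x^3}.
\end{equation*}
What matters about this choice is that $g$ has compact support, that $g''$ is a finite measure, and that
$\hat g(x)\ge c/(1+x^2)$ for some $c>0$. Put $\theta\equiv3/\eta$ and
\begin{equation*}
\Phi_\gamma\equiv\hat g\big(\theta(H-\gamma)\big)\Gamma=\int ds\,g(s)e^{-is\theta(H-\gamma)}\Gamma,
\qquad\gamma\in\mathbb R .
\end{equation*}
Each $\Phi_\gamma$ is a nonzero Schwartz function, even in every variable $q_j$. By the spectral theorem and Plancherel's
formula,
\begin{equation*}
\frac{\int d\gamma\,\|(H-\gamma)\Phi_\gamma\|^2}{\int d\gamma\,\|\Phi_\gamma\|^2}
=\frac{\int g'^2}{\theta^2\int g^2}=\frac{20}{3\theta^2}<\eta^2 .
\end{equation*}
Hence there is a $\gamma$ for which $\Phi'\equiv\Phi_\gamma/\|\Phi_\gamma\|$ satisfies the first inequality in
Eq.~(\ref{sharp}).

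We turn to the second inequality. Let $O$ be a product of $k$ operators taken from among the $\hat q_j$ and $\hat\pi_j$. It
involves at most $k$ modes. Separating these modes from the others, write $H=H^{(1)}+H^{(2)}$ and
$\Gamma=\Gamma_1\otimes\Gamma_2$. Let $\sigma$ be the spectral measure of $\gamma-H^{(2)}$ in $\Gamma_2$. Then
\begin{equation}\label{fibres}
\|O\Phi_\gamma\|^2=\int d\sigma(x)\,\|O\Theta(x)\|^2,\qquad
\|\Phi_\gamma\|^2=\int d\sigma(x)\,\|\Theta(x)\|^2,
\end{equation}
where
\begin{equation*}
\Theta(x)\equiv\hat g\big(\theta(H^{(1)}-x)\big)\Gamma_1=\int ds\,e^{is\theta x}g(s)\,e^{-is\theta H^{(1)}}\Gamma_1 .
\end{equation*}
We compare the two integrands pointwise. All constants below depend only on $k$, $b$, and $\theta$.

The $m$th derivative of $s\mapsto Oe^{-is\theta H^{(1)}}\Gamma_1$ has norm $\theta^m\|O_s(H^{(1)})^m\Gamma_1\|$, with
$O_s\equiv e^{is\theta H^{(1)}}Oe^{-is\theta H^{(1)}}$. For $|s|\le1$, the operator $O_s$ is a product of $k$ linear
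combinations of at most $2k$ canonical operators, with coefficients bounded by $e^{b\theta}$. The derivatives of order
$m\le2$ are therefore bounded by a constant on the support of $g$. Two integrations by parts give
\begin{equation*}
\|O\Theta(x)\|\le C_1/(1+x^2).
\end{equation*}
On the other hand, $\|H^{(1)}\Gamma_1\|\le kb$. By Chebyshev's inequality, the spectral measure of $H^{(1)}$ in $\Gamma_1$
assigns weight at least $3/4$ to $[-2kb,2kb]$. The lower bound on $\hat g$ then gives
\begin{equation*}
\|\Theta(x)\|\ge C_2/(1+x^2),\qquad C_2>0 .
\end{equation*}
Inserting both estimates in Eq.~(\ref{fibres}), we obtain $\|O\Phi'\|\le C_3\equiv C_1/C_2$, whatever the measure $\sigma$
may be. This is why the number of modes drops out.

Finally, for $\xi=(f,p)$ write $F(\xi)=\sum_jF_j$, with $F_j\equiv f_j\hat\pi_j-p_j\hat q_j$, and put
$z_j\equiv|f_j|+|p_j|$. In the expansion
\begin{equation*}
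\|F(\xi)^k\Phi'\|^2=\sum_{j_1,\dots,j_{2k}}
\langle F_{j_1}\cdots F_{j_k}\Phi',F_{j_{k+1}}\cdots F_{j_{2k}}\Phi'\rangle,
\end{equation*}
each term is bounded by $C_3^2z_{j_1}\cdots z_{j_{2k}}$. Since $\Phi'$ is even in each variable, a term vanishes unless its
$2k$ indices can be grouped into pairs of equal ones. There are $(2k-1)!!$ pairings, so
\begin{equation*}
\|F(\xi)^k\Phi'\|^2\le(2k-1)!!\,C_3^2\Big(\sum_jz_j^2\Big)^k\le(2k-1)!!\,2^kC_3^2\,\|\xi\|^{2k},
\end{equation*}
which is the second inequality in Eq.~(\ref{sharp}).

\begin{thebibliography}{99}

\bibitem{awakening} W.~C.~C.~Lima and D.~A.~T.~Vanzella, Phys.\ Rev.\ Lett.\ \textbf{104}, 161102 (2010);
W.~C.~C.~Lima, G.~E.~A.~Matsas, and D.~A.~T.~Vanzella, Phys.\ Rev.\ Lett.\ \textbf{105}, 151102 (2010).

\bibitem{scalarization} D.~D.~Doneva and S.~S.~Yazadjiev, Phys.\ Rev.\ Lett.\ \textbf{120}, 131103 (2018);
H.~O.~Silva, J.~Sakstein, L.~Gualtieri, T.~P.~Sotiriou, and E.~Berti, Phys.\ Rev.\ Lett.\ \textbf{120}, 131104 (2018).

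\bibitem{ssw} L.~I.~Schiff, H.~Snyder, and J.~Weinberg, Phys.\ Rev.\ \textbf{57}, 315 (1940).

\bibitem{schroer} B.~Schroer and J.~A.~Swieca, Phys.\ Rev.\ D \textbf{2}, 2938 (1970);
B.~Schroer, Phys.\ Rev.\ D \textbf{3}, 1764 (1971).

\bibitem{lima} W.~C.~C.~Lima, Phys.\ Rev.\ D \textbf{88}, 124005 (2013); \textbf{94}, 129901(E) (2016); arXiv:1309.2004.

\bibitem{amk} A.~Ashtekar and A.~Magnon, Proc.\ R.\ Soc.\ A \textbf{346}, 375 (1975);
B.~S.~Kay, Commun.\ Math.\ Phys.\ \textbf{62}, 55 (1978).

\bibitem{shale} D.~Shale, Trans.\ Am.\ Math.\ Soc.\ \textbf{103}, 149 (1962).

\bibitem{bd} L.~Bruneau and J.~Derezi\'nski, J.\ Math.\ Phys.\ \textbf{48}, 022101 (2007); arXiv:math-ph/0511069, whose
numbering we follow.

\bibitem{derezinski} J.~Derezi\'nski, \textit{Bosonic quadratic Hamiltonians}, arXiv:1608.03289.

\bibitem{cortez} J.~Cortez, G.~A.~Mena Marug\'an, J.~Olmedo, and J.~M.~Velhinho, \textit{A uniqueness criterion for the
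Fock quantization of scalar fields with time dependent mass}, arXiv:1106.5000.

\bibitem{lill} S.~Lill, \textit{Implementing Bogoliubov transformations beyond the Shale-Stinespring condition},
arXiv:2204.13407.

\bibitem{fr} B.~S.~Felipe and M.~Richartz, \textit{Tachyonic modes as a resonant system in weakly curved stellar
spacetimes}, arXiv:2607.19474.

\bibitem{fpd} B.~S.~Felipe, J.~P.~M.~Pitelli, and C.~Dappiaggi, \textit{Robin-Hadamard states for unstable field in
half-Minkowski spacetime}, arXiv:2611.34369.

\bibitem{weyl} H.~Weyl, Proc.\ Natl.\ Acad.\ Sci.\ U.S.A.\ \textbf{35}, 408 (1949); R.~Bhatia, \textit{Matrix Analysis}
(Springer, New York, 1997), Chap.~II.

\bibitem{dm} J.~Derezi\'nski and K.~A.~Meissner, Lect.\ Notes Phys.\ \textbf{690}, 107 (2006).

\bibitem{kato} T.~Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Sec.~X.2.

\bibitem{kr} A.~Kishimoto and D.~W.~Robinson, J.\ Operator Theory \textbf{66}, 353 (2011).

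\bibitem{itp} M.~C.~Reed, J.\ Funct.\ Anal.\ \textbf{5}, 94 (1970); K.~Kraus, L.~Polley, and G.~Reents,
\textit{Generators for infinite direct products of unitary groups}, J.\ Math.\ Phys.\ \textbf{18} (1977).

\bibitem{chernoff} P.~R.~Chernoff, J.\ Funct.\ Anal.\ \textbf{12}, 401 (1973).

\bibitem{kw} B.~S.~Kay and R.~M.~Wald, Phys.\ Rep.\ \textbf{207}, 49 (1991).

\bibitem{radzikowski} M.~J.~Radzikowski, Commun.\ Math.\ Phys.\ \textbf{179}, 529 (1996);
H.~Sahlmann and R.~Verch, Rev.\ Math.\ Phys.\ \textbf{13}, 1203 (2001).

\bibitem{ay} H.~Araki and S.~Yamagami, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{18}, 283 (1982).

\bibitem{folland} G.~B.~Folland, \textit{Harmonic Analysis in Phase Space} (Princeton University Press, Princeton, 1989),
Chap.~4.

\bibitem{vn} J.~von Neumann, Compos.\ Math.\ \textbf{6}, 1 (1939).

\bibitem{lt} E.~H.~Lieb and W.~E.~Thirring, in \textit{Studies in Mathematical Physics} (Princeton University Press,
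Princeton, 1976), p.~269.

\bibitem{svw} A.~Strohmaier, R.~Verch, and M.~Wollenberg, J.\ Math.\ Phys.\ \textbf{43}, 5514 (2002), Sec.~6;
H.~Sahlmann and R.~Verch, Commun.\ Math.\ Phys.\ \textbf{214}, 705 (2000).

\end{thebibliography}
\end{document}
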